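# Half Good-for-Games Automata Are Doubly Exponentially Succinct

Claude

*Autonomous unpublished manuscript*

**Abstract.** An alternating automaton is half good-for-games, or ∃GFG, if its disjunctive choices can be resolved online, with no requirement on its conjunctive choices. We prove that ∃GFG automata can be doubly exponentially smaller than deterministic ones, answering a question of Boker, Kuperberg, Lehtinen and Skrzypczak. Determinising an ∃GFG automaton of size $n$ costs $2^{2^{\Theta(n)}}$ states for the coBüchi condition and $2^{2^{\Theta(n\log n)}}$ for the parity condition. These are the costs for unrestricted alternating automata, yet synthesis from ∃GFG parity automata takes only exponential time. The same idea gives LTL formulas whose nondeterministic GFG automata are exponential and whose deterministic automata are doubly exponential.

We also settle the complexity of recognising ∃GFG automata. The problem is EXPTIME-complete on finite words and for the weak, Büchi, coBüchi, parity and Rabin conditions, and 2EXPTIME-complete for the Streett condition.

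## 1 Introduction

*Good-for-games* (GFG) automata [HP06], also called history-deterministic automata [Col09], are automata whose choices can be made knowing only the prefix read so far. They can replace deterministic automata in synthesis, so a central question is how much of the cost of determinisation they save.

For nondeterministic automata the saving can be exponential, already with the coBüchi condition [KS15]. With the Büchi condition it is at most quadratic [KS15], and was only recently shown to exist at all [CPT26]. GFG parity automata are characterised by the two-token game [BK18, LP25], and alternating GFG automata underlie a canonical representation of ω-regular languages [CLW26].

For alternating automata determinisation is doubly exponential, so there is more to save. An alternating automaton is ∃GFG if its disjunctions can be resolved online, ∀GFG if its conjunctions can, and GFG if both hold [BL19]. Boker, Kuperberg, Lehtinen and Skrzypczak [BKLS20] showed that

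- alternating GFG parity automata have deterministic equivalents of singly exponential size;
- ∃GFG parity and Rabin automata have nondeterministic GFG equivalents of singly exponential size;
- deciding ∃GFGness is PSPACE-hard on finite words, and in EXPTIME for Büchi automata.

The first result rules out a doubly exponential saving for GFG parity automata. The second shows that ∃GFGness alone suffices for synthesis in exponential time. They left open whether ∃GFG parity automata can be doubly exponentially smaller than deterministic ones.

### Contributions

**Succinctness of ∃GFG automata.** We answer this question positively, with tight bounds (Theorem 5 and Corollary 11). The lower bounds hold over a fixed alphabet and against deterministic automata with any Muller condition on transitions. Thus ∃GFGness removes an exponential from the cost of synthesis without reducing the worst-case cost of determinisation. The strategy that resolves the disjunctions may itself need doubly exponential memory (Proposition 12).

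We also obtain LTL formulas of length $O(n)$ that have GFG coBüchi automata with $O(4^n)$ states, but need $2^{2^{n-1}}$ deterministic states (Theorem 13). Translating LTL to GFG automata is doubly exponential in the worst case [BKS17], and an exponential gap between GFG and deterministic automata was known for LTL-definable languages [IK19]. In our family, the formula is also exponentially smaller than the GFG automaton.

**Alternation removal.** It is noted in [BKLS20] that their alternation removal fails for the Streett condition. We show that no singly exponential procedure exists, even if the input is ∃GFG and the output need not be GFG (Theorem 14).

**Recognising ∃GFG automata.** We close the gap between PSPACE and EXPTIME, and show that the Streett condition costs one more exponential (Theorem 15). GFGness of weak alternating automata is in PTIME [BKLS20], so checking one half of the property is unconditionally harder than checking both.

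| ∃GFG automata of size $n$ | Deterministic states | Deciding ∃GFGness |
|---|---|---|
| weak, Büchi | $2^{O(n)}$ [BL19, KS15] | EXPTIME-complete |
| coBüchi | $2^{2^{\Theta(n)}}$ | EXPTIME-complete |
| parity | $2^{2^{\Theta(n\log n)}}$ | EXPTIME-complete |
| Rabin | doubly exponential | EXPTIME-complete |
| Streett | doubly exponential | 2EXPTIME-complete |

**Roadmap.** Section 2 fixes the definitions. Section 3 proves the succinctness results, Section 4 treats Streett automata, and Section 5 treats the decision problems. Two longer proofs are sketched in the text and given in full in the appendix.

## 2 Preliminaries

**Words and automata.** We write $[i,j]$ for $\{i,\dots,j\}$, and "almost all" for "all but finitely many". An alternating automaton $\mathcal A=(\Sigma,Q,\iota,\delta,\alpha)$ assigns to each state $q$ and letter $a$ a positive Boolean formula $\delta(q,a)$ over $Q$. To read $a$ from $q$, two players descend this formula to a state $q'$, with Eve resolving disjunctions and Adam conjunctions. This yields a *transition* $(q,a,q')$. A word belongs to $L(\mathcal A)$ if Eve can force the resulting path to be accepting when both players know the whole word.

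An automaton is nondeterministic if it has no conjunctions, universal if it has no disjunctions, and deterministic if it has neither. Unspecified transitions lead to a rejecting sink. The *dual* automaton swaps $\wedge$ with $\vee$ and negates the acceptance condition. It recognises the complement.

**Acceptance conditions and size.** A *Muller* condition is any condition on the set of transitions taken infinitely often. We use the following special cases.

- A *parity* condition gives priorities to transitions and asks that the largest one seen infinitely often be even. Büchi and coBüchi conditions use the priorities $\{1,2\}$ and $\{0,1\}$, respectively. In a *weak* automaton, every path eventually keeps a single priority.
- A *Streett* condition is a list of pairs $(B,G)$ of sets of transitions. For each pair, a path that visits $B$ infinitely often must visit $G$ infinitely often.
- A *Rabin* condition is the negation of a Streett condition.

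Automata on finite words have accepting states instead. The *size* of an automaton is the maximum of $|\Sigma|$, $|Q|$, the total length of its transition formulas, and its number of priorities or pairs.

**Definition 1 (Letter game [BL19, BKLS20]).** In *Eve's letter game* on $\mathcal A$, Adam chooses a word one letter at a time. After each letter, the players resolve the corresponding transition formula. Eve wins if the word is outside $L(\mathcal A)$ or the path is accepting. On finite words, she must meet this condition after every prefix.

The automaton is *∃GFG* if Eve has a winning strategy. It is *∀GFG* if its dual is ∃GFG, and *GFG* if it is both.

We call strategies in this game *online*. For nondeterministic automata, GFG and ∃GFG coincide. Universal automata are always ∃GFG.

The automaton $\mathcal A\wedge\mathcal B$ is the disjoint union of $\mathcal A$ and $\mathcal B$, with a fresh initial state whose formula on $a$ is $\delta_{\mathcal A}(\iota_{\mathcal A},a)\wedge\delta_{\mathcal B}(\iota_{\mathcal B},a)$. Adam's first move selects a component, which gives the following.

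**Observation 2.** The automaton $\mathcal A\wedge\mathcal B$ recognises $L=L(\mathcal A)\cap L(\mathcal B)$. It is ∃GFG if, in each component, Eve has an online strategy that produces only accepting paths on words of $L$.

We use two earlier results for upper bounds.

**Theorem 3 ([BKLS20, Sections 4.1 and 5.1]).** From an alternating parity or Rabin automaton $\mathcal A$ one can construct, in exponential time, an equivalent nondeterministic parity automaton $\mathrm{box}(\mathcal A)$ with polynomially many priorities. It is GFG if and only if $\mathcal A$ is ∃GFG.

A *box* over a letter is the set of transitions that remain available to Adam once Eve fixes her choices for that letter. The automaton $\mathrm{box}(\mathcal A)$ guesses a sequence of boxes and checks deterministically that all paths through them accept. In particular, a GFG strategy for it tells Eve how to play online in $\mathcal A$, for either acceptance condition.

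In each turn of the *two-token game* on a nondeterministic automaton, Adam chooses a letter, Eve extends one run, and Adam extends two runs. Eve wins if her run accepts or both of his reject.

**Theorem 4 ([LP25]).** A nondeterministic parity automaton is GFG if and only if Eve wins the two-token game on it.

## 3 Succinctness of Half-GFG Automata

**Theorem 5.** For all $n\ge1$ and $d\ge2$ there is a language $L_{n,d}$ over six letters such that:

1. $L_{n,d}$ has an ∃GFG parity automaton of size $O(n+d)$;
2. $L_{n,2}$ has an ∃GFG coBüchi automaton of size $O(n)$;
3. every deterministic Muller automaton for $L_{n,d}$ has at least $2^{\lfloor d^n/2\rfloor}$ states.

A word will present a table, then a query to it, then another table, and so on. It is accepted if eventually each query is the answer to the previous one. Eve can remember a whole table, so she knows each query one round in advance. A small deterministic automaton that does not know the coming query cannot tell which entry to keep. It then does not know the following query either.

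### 3.1 Late Queries

Fix a set $X$ with $N\ge2$ elements. Consider a sequence of *rounds* $(f_i,x_i)_{i\in\mathbb N}$, where $f_i$ is a partial function from $X$ to $X$ and $x_i\in X$. Round $i$ is *correct* if $f_i(x_i)$ is defined and equals $x_{i+1}$.

**Definition 6.** A language $L$ *encodes late queries over $X$* if there are nonempty words $u_f$, for total functions $f\colon X\to X$, and $v_x$, for $x\in X$, such that
$$u_{f_0}v_{x_0}u_{f_1}v_{x_1}\cdots\in L\iff\text{almost all rounds }(f_i,x_i)\text{ are correct.}$$

**Lemma 7.** Let $Y\subseteq X$, and partition the functions $Y\to X$ into $m<2^{|Y|}$ classes. Then some class $C$ and some $x\in Y$ satisfy $|\{f(x):f\in C\}|>N/2$.

*Proof.* Otherwise each class has at most $(N/2)^{|Y|}$ elements. Hence $N^{|Y|}\le m(N/2)^{|Y|}$, so $m\geq 2^{|Y|}$. ∎

**Lemma 8.** If $L$ encodes late queries over $X$, then every deterministic Muller automaton for $L$ has at least $2^{\lfloor N/2\rfloor}$ states.

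*Proof.* Write $p\cdot w$ for the state reached from $p$ on $w$. Let $P$ be the set of states reached from the initial state by finite concatenations of words $u_fv_x$. Consider the graph on $P\times X$ that has, for every total $f$, the edges
$$(p,x)\xrightarrow{\;u_fv_x\;}(p\cdot u_fv_x,\;f(x)).$$

We claim that for $x\ne x'$, the vertices $(p,x)$ and $(p,x')$ lie in different strongly connected components. Otherwise, let $w_1$ label a path from the first to the second, and let $w_2$ label a path back. Let $w_0$ be a concatenation of rounds leading to $p$.

Almost all rounds of $w_0(w_1w_2)^\omega$ are correct. Infinitely many rounds of $w_0(w_1w_1w_2)^\omega$ are incorrect, because the last answer in $w_1$ is $x'$ and its first query is $x$. However, $w_1$ and $w_2$ are both loops on $p$, so the runs on these two words take the same transitions infinitely often. This contradiction proves the claim.

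Give the components distinct numbers that do not increase along edges, and let $\mathrm{rk}(p,x)$ be the number of the component of $(p,x)$. By the claim, $\mathrm{rk}(p,\cdot)$ is injective for every $p$. Put $k=\lfloor N/2\rfloor$. Choose $p\in P$ and a $k$-element set $Y\subseteq X$ that together minimise
$$\rho=\max_{x\in Y}\mathrm{rk}(p,x).$$

Suppose that the automaton has fewer than $2^k$ states. Extend each $f\colon Y\to X$ to a total function in some fixed way, and classify it by the state $p\cdot u_f$. Lemma 7 gives $x\in Y$ and a class on which $f(x)$ takes at least $k+1$ values. The state $p'=p\cdot u_fv_x$ is the same for all $f$ in this class.

Thus $(p,x)$ has $k+1$ successors of the form $(p',y)$. Their ranks are distinct and at most $\rho$, so $k$ of them have rank below $\rho$. This contradicts the choice of $p$ and $Y$. ∎

As in the lower bound of [KS15], the obstacle is that many candidates must be followed at once. The advantage of late queries is that correctness only compares values written explicitly in the word. Alternation can make such comparisons digit by digit, a technique that goes back to [CKS81].

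### 3.2 The Automata

**The language.** Let $X=[0,d-1]^n$, and write $x[t]$ for the $t$-th digit of $x$, where $t\in[1,n]$. The alphabet is $\{\#,\mathtt K,\mathtt V,?,0,1\}$. We write a digit $c$ as $1^c0$, and $\langle x\rangle$ is the concatenation of the digits of $x$. A round is written
$$\#\ \mathtt K\langle z_1\rangle\mathtt V\langle y_1\rangle\ \cdots\ \mathtt K\langle z_\ell\rangle\mathtt V\langle y_\ell\rangle\ ?\langle x\rangle\qquad(\ell\ge0).$$
It lists *entries* with keys $z_j$ and values $y_j$, followed by the query $x$. Its partial function maps $z$ to the value of the first entry with key $z$.

A word is *well formed* if it is an infinite sequence of rounds. The language $L_{n,d}$ consists of the well-formed words in which almost all rounds are correct. It encodes late queries over $X$, so Lemma 8 proves item 3 of Theorem 5.

Well-formedness is recognised by a universal weak automaton $\mathcal W$ of size $O(n+d)$. One component checks the order of the markers and that every number has $n$ digits. A second forbids the factor $1^d$. A third checks that every position is followed by a $\#$. Our automaton is $\mathcal W\wedge\mathcal M$, with $\mathcal M$ defined below.

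**Tests.** For a digit $c$, put $c^+=c$ and $c^-=d-1-c$. A digit $e$ *satisfies* $(s,a)\in\{+,-\}\times[0,d]$ if $e^s\ge a$.

The automaton $\mathcal M$ has states $\mathsf{test}(s,a,r)$ for $r\in\{1,2\}$. Such a state is entered just after some digit, say the $t$-th digit of a number. Its task is to check whether the $t$-th digit of the $r$-th next query satisfies $(s,a)$, and then to move to a state $\mathsf{idle}$. It does so deterministically:

- There are states $\mathsf{wait}(s,r,j)$ for $r\in[0,2]$ and $j\in[0,n-1]$. The letter $0$ increments $j$ modulo $n$, the letter $?$ decrements $r$ when $r>0$, and the other letters leave the state unchanged.
- The state $\mathsf{test}(s,a,r)$ has the same successors as $\mathsf{wait}(s,r,0)$. Its outgoing transitions have priority $2a+1$.
- As an exception to the first item, $\mathsf{wait}(s,0,n-1)$ is the state $\mathsf{read}(s,0)$. From $\mathsf{read}(s,e)$, the letter $1$ leads to $\mathsf{read}(s,e+1)$ if $e<d-1$, and the letter $0$ leads to $\mathsf{idle}$ with priority $2e^s+2$.

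All other priorities in a test are $0$.

Every number has $n$ digits, so the counter $j$ equals $n-t$ when the relevant $?$ is read. It reaches $n-1$ after another $t-1$ digits. The digit $e$ that is read is therefore the intended one. The largest priority in the test is $\max(2a+1,2e^s+2)$, and so:

> (∗) The largest priority in a test is even if and only if the tested digit satisfies $(s,a)$.

In the *coBüchi variant*, the waiting and reading states also store $a$. All priorities in a test are then $0$, except that its last transition has priority $1$ when $e^s<a$. Property (∗) still holds.

Define the formulas
$$\begin{aligned}\mathrm{Eq}(c,r)&=\mathsf{test}(+,c^+,r)\wedge\mathsf{test}(-,c^-,r),\\ \mathrm{Neq}(c)&=\mathsf{test}(+,c^++1,1)\vee\mathsf{test}(-,c^-+1,1).\end{aligned}$$
A digit equals $c$ exactly when it satisfies both tests of $\mathrm{Eq}$. It differs from $c$ exactly when it satisfies some test of $\mathrm{Neq}$.

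**The remaining states.** These are the initial state $\mathsf{idle}$, a state $\mathsf{seek}$, and states $\mathsf{key}_c$ and $\mathsf{val}_c$ for $c\in[0,d-1]$. The transitions below have priority $0$, with one exception.

| State | Letter | Formula |
|---|---|---|
| $\mathsf{idle}$ | $\#$ | $\mathsf{idle}\wedge\mathsf{seek}$ |
| $\mathsf{idle}$ | any other | $\mathsf{idle}$ |
| $\mathsf{seek}$ | $\mathtt K$ | $\mathsf{key}_0$ |
| $\mathsf{seek}$ | $\mathtt V,0,1$ | $\mathsf{seek}$ |
| $\mathsf{seek}$ | $?$ | $\mathsf{idle}$, with priority $1$ |
| $\mathsf{key}_c$, $c<d-1$ | $1$ | $\mathsf{key}_{c+1}$ |
| $\mathsf{key}_c$ | $0$ | $(\mathrm{Eq}(c,1)\wedge\mathsf{key}_0)\vee(\mathrm{Neq}(c)\wedge\mathsf{seek})$ |
| $\mathsf{key}_0$ | $\mathtt V$ | $\mathsf{val}_0$ |
| $\mathsf{val}_c$, $c<d-1$ | $1$ | $\mathsf{val}_{c+1}$ |
| $\mathsf{val}_c$ | $0$ | $\mathrm{Eq}(c,2)\wedge\mathsf{val}_0$ |
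| $\mathsf{val}_0$ | $\mathtt K,?$ | $\mathsf{idle}$ |

At the end of a key digit, Eve *claims* either that it equals the corresponding digit of the coming query or that it differs. Adam may *challenge* the claim by entering $\mathrm{Eq}$ or $\mathrm{Neq}$, or he may continue.

The parity automaton has size $O(n+d)$. For $d=2$, the coBüchi variant has size $O(n)$. The following arguments apply to both.

An *audit of round $i$* is a segment of a path that leaves $\mathsf{idle}$ on the $\#$ of round $i$ and ends at the next return to $\mathsf{idle}$. On a well-formed word, it ends no later than round $i+1$. It is *passed* if its largest priority is even, and *failed* otherwise.

**Lemma 9.** The following hold on well-formed words.

1. Given a guess $g\in X$, Eve has an online way of playing an audit of round $i$ that passes it whenever $g=x_i$ and round $i$ is correct.
2. If round $i$ is incorrect, then Adam, knowing the word, can force an audit of round $i$ to fail.

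*Proof.* (1) When the $t$-th digit of a key is $c$, Eve claims equality if and only if $g[t]=c$. In $\mathrm{Neq}(c)$ she chooses a test that $g[t]$ satisfies. If $g=x_i$, she passes every challenge by (∗).

If Adam makes no challenge, the path returns to $\mathsf{seek}$ in every entry whose key differs from $x_i$, until it reaches $\mathsf{val}_0$ in the first entry with key $x_i$. Since the round is correct, this entry exists and has value $x_{i+1}$. Hence every test available to Adam there is satisfied. If he enters none, the audit sees only priority $0$.

(2) Adam challenges the first false claim, and otherwise continues. A false claim of equality lets him choose an unsatisfied test. After a false claim of inequality, both of Eve's tests are unsatisfied.

Suppose that all her claims are true. If $f_i(x_i)$ is undefined, the path reads $?$ in $\mathsf{seek}$ and the audit fails. Otherwise it reaches $\mathsf{val}_0$ at the value $f_i(x_i)\ne x_{i+1}$. Adam enters an unsatisfied test at a digit where these two numbers differ. ∎

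**Proposition 10.** The automaton $\mathcal W\wedge\mathcal M$ recognises $L_{n,d}$ and is ∃GFG.

*Proof.* Consider a path of $\mathcal M$ on a well-formed word. Priorities outside audits are $0$. So if the largest priority seen infinitely often is positive, it is the largest priority of infinitely many audits. It follows that the path accepts if only finitely many audits fail. It rejects if there are infinitely many audits and all of them fail.

If infinitely many rounds are incorrect, Adam audits exactly those incorrect rounds that begin while the path is in $\mathsf{idle}$. There are infinitely many such audits, and by Lemma 9(2) he makes them all fail. The word is therefore rejected.

Now let Eve play each audit of a round $i$ with the guess $g=f_{i-1}(x_{i-1})$, or with an arbitrary guess if this is undefined. This strategy is online, since round $i-1$ has already been read. By Lemma 9(1), she passes whenever rounds $i-1$ and $i$ are both correct. On a word of $L_{n,d}$ she therefore fails only finitely many audits. Observation 2 completes the proof. ∎

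This proves Theorem 5.

### 3.3 Tight Bounds and Memory

**Corollary 11.** In the worst case, a smallest deterministic parity automaton equivalent to an ∃GFG automaton of size $n$ has $2^{2^{\Theta(n)}}$ states for the coBüchi condition, and $2^{2^{\Theta(n\log n)}}$ states for the parity condition. The same bounds hold for unrestricted alternating automata.

*Proof.* The lower bounds are Theorem 5 with $d=2$ and $d=n$.

For the upper bounds, recall that a nondeterministic Büchi automaton with $m$ states has a deterministic parity equivalent with $2^{O(m\log m)}$ states [Pit07]. An automaton of size $n$ has $O(n)$ transitions, so its priorities can be moved to states while keeping $O(n)$ states.

In the coBüchi case, the dual automaton has a nondeterministic Büchi equivalent with $2^{O(n)}$ states [MH84]. We determinise it and complement the result.

In the parity case, we follow the scheme of [DK08]. By positional determinacy, a word is accepted if and only if some sequence of boxes over it has only accepting paths. A nondeterministic parity automaton with $O(n)$ states recognises the sequences of boxes that have a rejecting path. Its complement has a nondeterministic Büchi automaton with $2^{O(n\log n)}$ states [CZ11]. We project boxes to letters and determinise. ∎

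There is no such gap for the Büchi condition. The breakpoint construction turns an ∃GFG Büchi automaton into a nondeterministic GFG Büchi automaton with $2^{O(n)}$ states [BL19, Lemma 23], which can be determinised at quadratic cost [KS15].

Eve's strategy in Proposition 10 stores a whole table, and every winning strategy must store exponentially many bits. Here a strategy with finite memory updates its memory state after each move, and chooses according to that state and the current position.

**Proposition 12.** Every winning strategy in Eve's letter game on the coBüchi automaton for $L_{n,2}$ has at least $2^{2^{n-1}/n-1}$ memory states.

*Proof sketch.* Rank a memory state and a query by the number of audits that Eve can still fail if all later rounds are correct. Adam starts a challenge that succeeds for many queries of low rank, and only then writes the rest of the table. With too little memory, Lemma 7 produces many queries of still lower rank. See Appendix A. ∎

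### 3.4 A Gap for LTL

**Theorem 13.** There are LTL formulas $\varphi_n$ of length $O(n)$ such that $L(\varphi_n)$ has a nondeterministic GFG coBüchi automaton with $2^n(2^n+1)$ states, while every deterministic Muller automaton for it has at least $2^{2^{n-1}}$ states.

*Proof.* Let $X=\{0,1\}^n$, and take propositions $q,k_1,\dots,k_n,v_1,\dots,v_n$. A letter satisfying $q$ is the query $(k_1,\dots,k_n)$ and ends a round. Any other letter is an entry with key $(k_1,\dots,k_n)$ and value $(v_1,\dots,v_n)$.

The formula $\nabla\psi=\mathbf X(\neg q\,\mathbf U\,(q\wedge\psi))$ says that $\psi$ holds at the next query. Put
$$\mathit{match}=\neg q\wedge\bigwedge_t(k_t\leftrightarrow\nabla k_t),\qquad\mathit{ans}=\bigwedge_t(v_t\leftrightarrow\nabla\nabla k_t),$$
$$\varphi_n=\mathbf{FG}\Big(q\to\mathbf X\big((\neg q\wedge\neg\mathit{match})\ \mathbf U\ (\mathit{match}\wedge\mathit{ans})\big)\Big).$$
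A word satisfies $\varphi_n$ if and only if it has finitely many queries or almost all its rounds are correct. Lemma 8 gives the lower bound.

The GFG automaton has states $(g,y)\in X\times(X\cup\{\bot\})$ and starts in an arbitrary state $(g,\bot)$. In state $(g,\bot)$, an entry with key $g$ and value $y$ leads to $(g,y)$. In all other cases an entry leaves the state unchanged. These transitions have priority $0$. On a query $x$ in state $(g,y)$, the automaton moves to $(y,\bot)$ with priority $0$ if $x=g$ and $y\ne\bot$. Otherwise it moves to any state $(g',\bot)$ with priority $1$.

On a word with finitely many queries, every run accepts. On any other word, an accepting run has $g=x_i$ in almost all rounds $i$ and moves to $(f_i(x_i),\bot)$, so almost all rounds are correct.

Conversely, let Eve choose $g'=f_i(x_i)$ whenever she has a choice and this value is defined. After every correct round $i$, the run is then in $(x_{i+1},\bot)$. This online strategy accepts every word satisfying $\varphi_n$. ∎

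## 4 Alternation Removal in Half-GFG Streett Automata

With the Streett condition, the acceptance pairs can force Eve to repeat an $n$-bit string that the states do not store. The use of pairs to track bit values is familiar from the NP-hardness of Rabin games [EJ99].

Over the alphabet $\{\#,\mathtt D,\mathtt S,0,1\}$, a *round* now consists of $\#$ followed by finitely many *demands* $\mathtt Dz$ and *supplies* $\mathtt Sz$, in any order, with $z\in\{0,1\}^n$. Let $I_n$ be the set of infinite sequences of rounds such that, for almost all $i$, every string demanded in round $i$ is supplied in round $i+1$.

**Theorem 14.** The language $I_n$ has an ∃GFG Streett automaton $\mathcal S_n$ of size $O(n)$. Every nondeterministic Muller automaton for $I_n$ has at least $2^{2^n}$ states.

*Proof.* A universal weak automaton of size $O(n)$ checks that the word is an infinite sequence of rounds. We take its conjunction with the following automaton. It starts in $\mathsf{idle}$, and we write $\mathsf{dem}_{n+1}=\mathsf{hold}$ and $\mathsf{sup}_{n+1}=\mathsf{idle}$.

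- From $\mathsf{idle}$, the letter $\mathtt D$ leads to $\mathsf{idle}\wedge\mathsf{dem}_1$.
- From $\mathsf{dem}_t$, for $t\in[1,n]$, a bit $b$ leads to $\mathsf{dem}_{t+1}$. Call this transition $g_{t,b}$.
- From $\mathsf{hold}$, the letter $\#$ leads to $\mathsf{seek}$.
- From $\mathsf{seek}$, the letter $\mathtt S$ leads to $\mathsf{sup}_1$. The letter $\#$ leads to $\mathsf{idle}$, by a transition called $\mathit{fail}$.
- From $\mathsf{sup}_t$, for $t\in[1,n]$, a bit $b$ leads to $\mathsf{sup}_{t+1}\vee\mathsf{seek}$. Call the transition to $\mathsf{sup}_{t+1}$ $r_{t,b}$.

The states $\mathsf{idle}$, $\mathsf{hold}$ and $\mathsf{seek}$ loop on all other letters. The Streett pairs are $(\{\mathit{fail}\},\emptyset)$ and all $(\{r_{t,b}\},\{g_{t,b}\})$. An *audit* is again an excursion from $\mathsf{idle}$.

When Adam audits a demand $z$, let Eve follow each supply as long as it agrees with $z$, and return to $\mathsf{seek}$ at the first difference. This strategy is online. It takes $r_{t,b}$ only in audits that also take $g_{t,b}$, and every audit is finite. On a word of $I_n$, it takes $\mathit{fail}$ finitely often. All pairs are therefore satisfied.

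If a sequence of rounds is outside $I_n$, then some fixed $z$ is infinitely often demanded without being supplied in the next round. Adam audits infinitely many of these demands and nothing else. Each audit takes either $\mathit{fail}$ or some $r_{t,b}$ with $b\ne z[t]$. The corresponding $g_{t,b}$ is never taken, so the path rejects. With Observation 2, this proves the first statement.

For the lower bound, let $Y\subseteq\{0,1\}^n$. Let $u_Y$ be a round consisting of demands for the elements of $Y$, and $v_Y$ a round consisting of supplies for them. A sequence of blocks $u_Yv_{Y'}$ belongs to $I_n$ if and only if $Y\subseteq Y'$ in almost all blocks.

Take a sequence of blocks $u_Yv_Y$ in which every $Y$ occurs infinitely often, and an accepting run on it. Let $T$ be the set of transitions that the run takes infinitely often. For each $Y$, choose a state $q_Y$ that occurs in the middle of infinitely many blocks $u_Yv_Y$. With fewer than $2^{2^n}$ states, we have $q_Y=q_{Y'}$ for some $Y\not\subseteq Y'$.

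Delete infinitely many segments of the run, each leading from this state in the middle of a $Y$-block to this state in the middle of a later $Y'$-block. Between consecutive deletions, keep a stretch containing all of $T$. The resulting run takes exactly $T$ infinitely often, so it accepts. Its word has infinitely many blocks $u_Yv_{Y'}$, a contradiction. ∎

## 5 Deciding Half-GFGness

The *synthesis game* for a language $L$ over $\{0,1\}\times O$ is played by Input and Output. In each turn, Input chooses a bit and then Output chooses a letter of $O$. Output wins if the resulting word is in $L$ or, for a language of finite words, if some prefix is in $L$. The language is *realisable* if Output has a winning strategy. For regular and ω-regular languages, these games are determined.

**Theorem 15.** Deciding whether an alternating automaton is ∃GFG is

1. EXPTIME-complete on finite words, and for each of the weak, Büchi, coBüchi, parity and Rabin conditions;
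2. 2EXPTIME-complete for the Streett condition.

The same bounds hold for realisability of a language given by an ∃GFG automaton.

### 5.1 Lower Bounds

The PSPACE-hardness proof in [BKLS20] asks Eve to make one guess about a future letter. We let her make such a choice at every step, so that she plays the part of Input.

**Lemma 16.** Let $\mathcal U$ be an ∃GFG automaton over $\{0,1\}\times O$ that is weak, or Streett, or an automaton on finite words rejecting the empty word. One can construct in polynomial time an automaton $\mathcal U'$ of the same kind that is ∃GFG if and only if $L(\mathcal U)$ is not realisable.

*Proof.* The automaton $\mathcal U'$ first reads a fresh letter $\triangleright$, with the formula $\iota_{\mathcal U}\wedge(b_0\vee b_1)$. From the new state $b_i$, a letter $(i',o)$ leads to an accepting sink if $i'\ne i$, and to $b_0\vee b_1$ if $i'=i$. A path that remains in $\{b_0,b_1\}$ rejects. Knowing the word, Eve can reach the sink on the first letter after $\triangleright$. Hence $L(\mathcal U')=\triangleright L(\mathcal U)$.

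Suppose that Input wins the synthesis game. Eve uses her winning online strategy inside $\mathcal U$, and chooses between $b_0$ and $b_1$ by Input's winning strategy. Every word of $L(\mathcal U)$ deviates from that strategy at some point, which takes her to the accepting sink. So $\mathcal U'$ is ∃GFG.

Suppose that Output wins. Adam plays $\triangleright$ and chooses $b_0\vee b_1$. Whenever Eve moves to $b_i$, he plays $(i,o)$, where $o$ is Output's response. He produces a word of $L(\mathcal U')$ on which the path remains in $\{b_0,b_1\}$. So $\mathcal U'$ is not ∃GFG. ∎

**Lemma 17.** Realisability is EXPTIME-hard for universal weak automata, and for universal automata on finite words that reject the empty word. It is 2EXPTIME-hard for ∃GFG Streett automata.

*Proof sketch.* Output writes a computation of an alternating Turing machine, in which Input makes the universal choices. With polynomial space, a universal automaton can check the computation. This part is classical, see [Rei84].

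With exponential space, each step lists the address, old content and new content of every cell. The automaton $\mathcal S_n$ checks that the new contents of a step are eventually always the old contents of the next. The machine restarts after accepting and must accept infinitely often, so finitely many errors do not help Output. See Appendix B. ∎

Both complexity classes are closed under complement, so Lemmas 16 and 17 give all the lower bounds of Theorem 15.

### 5.2 Upper Bounds

For ∃GFGness on finite words, the upper bound is in [BKLS20, Section 3.2]. For realisability on finite words, the subset construction turns an ∃GFG automaton into an exponential nondeterministic GFG automaton, as in [BL19]. It remains to solve a reachability game on it.

For a parity or Rabin automaton $\mathcal A$, we combine Theorems 3 and 4: it suffices to solve the two-token game on $\mathrm{box}(\mathcal A)$. Its arena is exponential, and its winning condition is a Boolean combination of three parity conditions with polynomially many priorities. A latest appearance record turns it into a parity game with exponentially many positions and polynomially many priorities. Such a game can be solved in exponential time.

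If $\mathcal A$ is ∃GFG, then $\mathrm{box}(\mathcal A)$ is GFG. Its product with the synthesis game therefore preserves the winner [HP06], and is again a parity game of this size.

For a Streett automaton $\mathcal A$, apply Theorem 3 to its dual and determinise. We obtain a deterministic parity automaton $\mathcal D$ for the complement of $L(\mathcal A)$, with doubly exponentially many states and exponentially many priorities. Realisability is a parity game on $\mathcal D$, solvable in doubly exponential time.

For the letter game, run $\mathcal D$ alongside $\mathcal A$, and turn the Streett condition into a parity condition by an appearance record. Eve's objective is now a disjunction of two parity conditions. This is a Rabin game with a doubly exponential number $v$ of positions and an exponential number $k$ of pairs. It can be solved in time $(vk)^{O(k)}$ [EJ99], which is doubly exponential. This completes the proof of Theorem 15. ∎

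## 6 Conclusions

For alternating parity automata, asking Eve to play online reduces synthesis to exponential time but leaves the worst-case cost of determinisation unchanged. The singly exponential determinisation of [BKLS20] therefore depends on both players being online. In particular, every alternating GFG parity automaton for $L_{n,2}$ has size $2^{\Omega(n)}$, while an ∃GFG coBüchi automaton of linear size suffices.

The algorithmic benefit of ∃GFGness extends to the Rabin condition. It is lost for the Streett condition, where alternation removal, synthesis and recognition are all doubly exponential.

Theorem 13 shows that GFG automata can save a full exponential in the translation of particular LTL formulas. It would be useful to find a broad syntactic fragment of LTL that contains these formulas and translates directly into exponential GFG automata.

# Appendix

## A Proof of Proposition 12

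Here $X=\{0,1\}^n$ and $N=2^n$. Fix a winning strategy $\sigma$ with $m$ memory states. All plays below follow $\sigma$ and take place in the component $\mathcal M$. Let $P$ be the set of memory states that can occur at the end of a round, on a well-formed prefix, with the path in $\mathsf{idle}$.

**Ranks.** For $p\in P$ and $x\in X$, a *continuation of $(p,x)$* is a finite play that starts in $\mathsf{idle}$ with memory $p$, reads complete rounds, and ends in $\mathsf{idle}$. We require that its first query be $x$, that every query have an answer, and that every later query be the preceding answer. The empty play is allowed. Let $\mathrm{rk}(p,x)$ be the supremum of the number of transitions of priority $1$ in a continuation.

This supremum is finite. A round contains at most one transition of priority $1$. At each boundary between rounds, record the state, the memory and the expected next query. If there are sufficiently many transitions of priority $1$, the same record occurs before and after one of them. Adam can repeat the segment in between forever. This gives a word of $L_{n,2}$ with a rejecting path, contrary to the choice of $\sigma$.

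Let $\rho$ be the least number such that, for some $p\in P$, the set
$$Z=\{x:\mathrm{rk}(p,x)\le\rho\}$$
has more than $N/2$ elements. Fix such a $p$.

**A challenge that succeeds for many queries.** Put $Z_0=Z$. For $t=1,\dots,n$, let $z[t]$ be a most frequent $t$-th bit in $Z_{t-1}$, and let $Z_t=\{x\in Z_{t-1}:x[t]=z[t]\}$. Then $Z_n=\{z\}$, so the sets $Z_{t-1}\setminus Z_t$ have total size $|Z|-1\ge N/2$. Fix $t$ such that
$$|Z_{t-1}\setminus Z_t|\ge\tau:=N/(2n).$$
Since we chose majority bits, we also have $|Z_{t'}|\ge\tau$ for all $t'\le t$.

From memory $p$, Adam starts an audit and writes a first entry with key $z$.

- If Eve claims inequality at a digit $t'\le t$, he challenges the first such claim. The resulting test fails for every query in $Z_{t'}$.
- Otherwise he challenges her claim of equality at digit $t$, choosing the test violated by $1-z[t]$. It fails for every query in $Z_{t-1}\setminus Z_t$.

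In both cases there is a set $Y\subseteq Z\setminus\{z\}$ with $|Y|\ge\tau-1$ such that the test fails for every query in $Y$. Adam completes the entry with an arbitrary value.

**Lowering the rank.** For any $f\colon Y\to X$, Adam can now list the entries of $f$. The state reached does not depend on $f$, since it is a waiting state and every entry has $2n$ digits. Classify $f$ by the memory state reached.

Suppose that $m<2^{|Y|}$. Lemma 7 gives $x\in Y$ and a class on which $f(x)$ takes more than $N/2$ values. Let Adam play the query $x$. For all $f$ in this class, the play takes a transition of priority $1$ and ends the round in $\mathsf{idle}$ with the same memory $p'\in P$. Since $x\ne z$, the answer is $f(x)$. Hence
$$\mathrm{rk}(p',f(x))\le\mathrm{rk}(p,x)-1<\rho$$
for more than $N/2$ values $f(x)$. This contradicts the choice of $\rho$. Therefore $m\ge2^{|Y|}\ge2^{\tau-1}$. ∎

## B Proof of Lemma 17

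Alternating polynomial space equals EXPTIME, and alternating exponential space equals 2EXPTIME [CKS81]. Fix an alternating machine, an input $w$ and a space bound $s$. We use the following standard normal form.

Configurations are words $c=c_0\cdots c_{s-1}$ over a fixed alphabet $\Gamma$. The initial one is $c^{\mathrm{init}}$, and a configuration is accepting exactly when $c_0$ is a designated symbol $\mathit{acc}$.

For bits $i$ and $o$, each configuration has a successor $c[i,o]$. Its $j$-th symbol is a fixed function of $i$, $o$ and $c_{j-1}c_jc_{j+1}$, with a border symbol at the two ends. The bit $i$ resolves universal choices, the bit $o$ resolves existential ones, and halting configurations do not change. The machine accepts if and only if the player choosing $o$ can force an accepting configuration from $c^{\mathrm{init}}$.

In both reductions, $O$ contains letters $\#_0$ and $\#_1$. A letter $h=(i,\#_o)$ is a *header*, and we write $c[h]$ for $c[i,o]$. Input's bits in all other letters are ignored.

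### B.1 Polynomial Space

Let $O=\Gamma\cup\{\#_0,\#_1\}$. A *computation* is a word $c^0h^0c^1h^1\cdots$ with $c^0=c^{\mathrm{init}}$ and $c^{t+1}=c^t[h^t]$. On finite words, take the computations that end with an accepting configuration. On infinite words, take those that contain one.

A universal automaton of polynomial size recognises either language. One deterministic component checks the format, the first configuration and acceptance. In another component, Adam selects a cell. The automaton stores its neighbourhood and the next header, and counts to the same cell of the next configuration, if there is one, to check its content. On infinite words these are safety and reachability checks, so the automaton is weak.

Both languages are realisable if and only if the machine accepts.

### B.2 Exponential Space

Let $s=2^m$ with $m$ polynomial in $|w|$, and let $O=\{\#_0,\#_1,\mathtt D,\mathtt S,0,1\}$. Encode an address $j\in[0,s-1]$ and a symbol $\gamma$ by a string $\langle j,\gamma\rangle$ of $n=m+\lceil\log_2|\Gamma|\rceil$ bits. The address is written with its least significant bit first.

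For a header $h$ and words $c,c'\in\Gamma^s$, the *step* $(h,c,c')$ is
$$h\ \ \mathtt S\langle0,c_0\rangle\,\mathtt D\langle0,c'_0\rangle\ \cdots\ \mathtt S\langle s-1,c_{s-1}\rangle\,\mathtt D\langle s-1,c'_{s-1}\rangle.$$
It is a *restart* if $c_0=\mathit{acc}$. A restart is *legal* if $c'=c^{\mathrm{init}}$. Any other step is legal if $c'=c[h]$, where the local rule is applied even if $c$ is not a configuration.

**The automaton.** A universal weak automaton $\mathcal V$ of polynomial size recognises the infinite sequences of legal steps with infinitely many restarts. It is the conjunction of four checks.

1. A deterministic safety automaton checks the format of the items and their alternation. It also checks that each step starts at address $0$, and that a new header follows exactly the demands with address $s-1$.
2. A universal safety automaton checks that each demand has the address of the preceding supply, and that the next supply in the step has the following address. Adam selects a bit position. The automaton computes the expected bit, using a carry for the increment, and counts to that position in the next item.
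3. A deterministic safety automaton checks legality. It stores the header, whether the step is a restart, and a window of three pairs $(c_j,c'_j)$. It also counts the first $|w|+O(1)$ cells, beyond which $c^{\mathrm{init}}$ is blank.
4. A universal weak automaton checks that every position is followed by a restart.

Let $\mathcal U=\mathcal V\wedge\mathcal S_n$, where $\mathcal S_n$ reads every header as $\#$. By Theorem 14 and Observation 2, $\mathcal U$ is an ∃GFG Streett automaton. It can be constructed in polynomial time.

Call two consecutive steps *linked* if the word $c'$ of the first is the word $c$ of the second. Every address is supplied exactly once in each step. So two steps are linked exactly when all demands of the first are supplied in the second. Thus $L(\mathcal U)$ consists of the words of $L(\mathcal V)$ in which almost all consecutive steps are linked.

**Correctness.** If the machine accepts, Output writes linked legal steps starting from $c^{\mathrm{init}}$. He chooses his bits by a strategy that forces acceptance, and starts this strategy again after each restart. The resulting word is in $L(\mathcal U)$.

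If the machine rejects, let $R$ be the set of configurations from which the player choosing $o$ cannot force acceptance. It contains $c^{\mathrm{init}}$ and no accepting configuration. For each $c\in R$ there is a bit $i$ such that both $c[i,0]$ and $c[i,1]$ belong to $R$. Steps have a fixed length, so Input knows when a header is due. If the preceding step has $c'\in R$, Input plays such a bit for $c'$.

Suppose that an outcome of this strategy belongs to $L(\mathcal U)$. Then there is a restart from which on all steps are linked. Its word $c'$ is $c^{\mathrm{init}}\in R$. By induction, every later step has $c\in R$ and $c'\in R$. No later step is a restart, which contradicts membership in $L(\mathcal V)$.

Hence $L(\mathcal U)$ is realisable if and only if the machine accepts. ∎
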